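\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{appxlem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{\HH}}
\newcommand{\nh}[1]{\Vert #1\Vert_{\HH}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\allowdisplaybreaks

\title{Computationally Optimal Density Estimation\\ in Infinite Dimensional Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many samples a computationally efficient estimator needs to learn a Gaussian kernel exponential family in high dimension. We first construct a score matching estimator with a finite-sample Kullback-Leibler (KL) guarantee for bounded smooth kernels. It does not integrate, does not sample, and needs no isoperimetric assumption. We then prove that the Gaussian kernel on $\R^d$ satisfies a Poincar\'e-type inequality under every density with bounded log-Hessian, however multimodal. Hence, when the natural parameter has norm at most $d^c$, score matching recovers the log-density in $L^2$, including the relative weights of distant modes, in polynomial time. Finally, we consider KL divergence for data lying within two bandwidths of the origin. Maximum likelihood needs $O(d^{2c})$ samples, while our estimator needs
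$$d^{(2c+o(1))\log d/\log\log d}.$$
For $c\ge17$ we show that this exponent, including the constant $2c$, is optimal among all subexponential-time estimators, proper or not, under the subexponential decision linear assumption of cryptography. The family therefore has a superpolynomial gap between statistical and computational sample complexity, and score matching attains the computational limit.
\end{abstract}

\section{Introduction}\label{Sec:intro}

Let $q_0$ be a probability density on $\R^d$ and let $\HH$ be a reproducing kernel Hilbert space (RKHS) with a bounded kernel $k$. The kernel exponential family \citep{Canu06,Fukumizu09} is
$$\PP=\left\{p_f=e^{f-A(f)}q_0: f\in\HH\right\},\qquad A(f)=\log\int e^{f}q_0\,dx.$$
Suppose that $X_1,\ldots,X_n$ are drawn independently from $p_0=p_{f_0}$, where $\nh{f_0}\le B$. If computation is free, then $p_0$ is easy to estimate. For $k(x,x)\le1$, the maximum likelihood estimator (MLE) over the ball of radius $B$ has KL risk at most $2B/\sqrt n$ in every dimension \citep[cf.][]{Altun06}. The MLE requires $A(f)$, however. Numerical integration has a cost exponential in $d$, and importance sampling from $q_0$ has a cost exponential in $B$.

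\citet{Sriperumbudur17} removed $A(f)$ from the problem by using score matching \citep{Hyvarinen05}, which fits $\nabla\log p_0$ and leads to a linear system. Their experiments suggested that the method is particularly effective in high dimension. Their KL rates are asymptotic, and the constants depend on a source condition that is not controlled by $B$ and $d$. Later work reduced the running time and studied other regularizers under similar conditions \citep{Sutherland18,Zhou20}. The question that motivated the method has remained open: \emph{can $\PP$ be learned efficiently in high dimension, and how many samples does it cost to give up the likelihood?}

\subsection{Score Matching and Isoperimetry}

The known obstacle is multimodality. Reweighting well-separated modes hardly changes $\nabla\log p_0$, so score matching can miss their weights \citep{Wenliang19,Wenliang21}. For finite dimensional families, \citet{Koehler23} related its efficiency to the Poincar\'e constant of $p_0$ restricted to the sufficient statistics, and showed that the loss can be exponential. \citet{Pabbaraju23} bounded this restricted constant when the statistics are polynomials of fixed degree. They obtained polynomial asymptotic sample complexity, and \citet{Smedira26} gave finite-sample bounds for structure recovery in such models. These arguments use the finite dimension of the model. An infinite dimensional RKHS can approximate the indicator of a mode, which is exactly the kind of statistic used in the negative results.

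The known computational lower bounds concern other tasks. They apply to estimators that see only the sufficient statistics \citep{Bresler14,Montanari15}, to evaluation of the likelihood \citep{Pabbaraju23}, or to learning a sampler \citep{Risteski26}. Representation-independent hardness of distribution learning goes back to \citet{Kearns94}. None of these results says whether some efficient method could improve on score matching in $\PP$.

\subsection{Contributions}

\emph{(i)} In Section~\ref{Sec:general}, we run one pass of stochastic gradient descent on the score matching loss and subtract an explicit measure of uncertainty. The resulting function $\tilde f$ satisfies $\E e^{\tilde f(x)}\le e^{f_0(x)+\epsilon}$ at \emph{every} $x$, for a small $\epsilon$. This controls its partition function without computing it, and gives a KL bound for bounded smooth kernels (Theorem~\ref{Thm:general}).

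\smallskip\noindent
\emph{(ii)} In Section~\ref{Sec:gaussian}, we show that the multimodality obstacle disappears for the Gaussian kernel in high dimension. Functions in this RKHS nearly solve $\Delta g=-dg$, so their values are nearly determined by their derivatives at the same point. This yields a Poincar\'e-type inequality that needs no connectivity (Theorem~\ref{Thm:poincare}). For $B=\mathrm{poly}(d)$, score matching then recovers $f_0$ in $L^2(p_0)$ in polynomial time. In KL divergence, the number of samples is $\mathrm{poly}(d)$ times the number of relevant kernel principal components of $p_0$ (Theorem~\ref{Thm:gaussian}).

\smallskip\noindent
\emph{(iii)} In Section~\ref{Sec:optimal}, we show under a standard cryptographic assumption that this dependence is unavoidable. For $B=d^c$ with $c\ge17$, the sample complexity of efficient estimation is $d^{(2c+o(1))\log d/\log\log d}$ (Theorem~\ref{Thm:threshold}). The lower bound holds for a fixed Gaussian base measure and allows any efficiently evaluable unnormalized density as output.

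\smallskip
Several tools come from elsewhere. Subtracting an uncertainty term is the pessimism principle of offline reinforcement learning \citep{Jin21}, and our variance calculation is standard in kernel stochastic approximation \citep{Dieuleveut16}. The lower bound uses the all-but-one technique of \citet{BB04} and \citet{PW08}. Writing a circuit into a Gibbs measure is due to \citet{Bogdanov08}, and \citet{Risteski26} combined it with signature verification and rejection sampling to prove hardness of sampling. Our reduction has a different target, since an unnormalized density is easy to write down once the verification circuit is known. It rests on an unobserved region whose volume is hidden.

Section~\ref{Sec:notation} fixes notation. The proofs are in Section~\ref{Sec:proofs}, and two analytic lemmas are in the appendix.

\section{Definitions \& Notation}\label{Sec:notation}

We write $|\cdot|$ for the Euclidean norm, $\Vert\cdot\Vert$ for the operator norm and $\Vert\cdot\Vert_F$ for the Frobenius norm of a matrix or tensor. The symbol $X$ denotes a draw from $p_0$ that is independent of the sample. Put $k_x=k(x,\cdot)$. Derivatives of $k_x$ are taken in $x$, so that $\partial^\alpha g(x)=\ip{g}{\partial^\alpha k_x}$ \citep[Corollary 4.36]{Steinwart08}. Following \citet{Sriperumbudur17}, define
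$$C_x=\sum_{i=1}^d\partial_ik_x\otimes\partial_ik_x,\qquad \xi_x=\Delta k_x+\sum_{i=1}^d\partial_i\log q_0(x)\,\partial_ik_x,\qquad C=\E C_X .$$
Then $\ip{g}{C_xg}=|\nabla g(x)|^2$. The score matching loss of $f$ at $x$ is $\frac12\ip{f}{C_xf}+\ip{f}{\xi_x}$. With $Lg=\Delta g+\nabla\log p_0\cdot\nabla g$, we have
\begin{equation}\label{Eq:zeta}
\ip{g}{\zeta_x}=Lg(x),\qquad\text{where }\zeta_x=C_xf_0+\xi_x .
\end{equation}

The \emph{Gaussian kernel} is $k(x,y)=e^{-|x-y|^2/2}$. Other bandwidths reduce to this one by rescaling $x$. For every polynomial $P$, the Fourier representation of $k$ gives
\begin{equation}\label{Eq:fourier}
\nh{P(\partial)k_x}^2=\E|P(\mathrm{i}\omega)|^2,\qquad \omega\sim N(0,I_d).
\end{equation}
The functions $x^\alpha e^{-|x|^2/2}/\sqrt{\alpha!}$, $\alpha\in\mathbb N_0^d$, form an orthonormal basis of its RKHS \citep[Section 4.4]{Steinwart08}. Let $\mathcal S_D$ be the span of those with $\alpha_1+\cdots+\alpha_d\le D$. Then
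\begin{equation}\label{Eq:taylor}
\dim\mathcal S_D\le(d+1)^D,\qquad \mathrm{dist}(k_x,\mathcal S_D)^2=e^{-|x|^2}\sum_{j>D}\frac{|x|^{2j}}{j!}\le\frac{|x|^{2(D+1)}}{(D+1)!}.
\end{equation}

\section{Density Estimation in $\PP$: General Kernels}\label{Sec:general}

We use the following assumptions.
\begin{itemize}
\item[\textbf{(A)}] $k$ is twice continuously differentiable in each argument jointly, and $k(x,x)\le1$. For some $\kappa\ge2$, both $|\nabla g(x)|$ and $\Vert\nabla^2g(x)\Vert$ are at most $\kappa\nh g$ for all $g\in\HH$ and $x\in\R^d$.
\item[\textbf{(B)}] $q_0$ is a positive $C^2$ density with $\Vert\nabla^2\log q_0(x)\Vert\le M_0$ for all $x$.
\item[\textbf{(C)}] $p_0=p_{f_0}$ with $\nh{f_0}\le B$, where $B$ is known.
\end{itemize}
Thus $\Vert\nabla^2\log p_0\Vert\le M:=M_0+\kappa B$. By \eqref{Eq:fourier}, the Gaussian kernel satisfies \textbf{(A)} with $\kappa=2$. We assume nothing about the modes of $q_0$ or $p_0$.

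Fix a step size $0<\gamma\le\kappa^{-2}$. The first part of the estimator is stochastic gradient descent:
\begin{equation}\label{Eq:sgd}
\hat f^{(0)}=0,\qquad \hat f^{(t)}=\hat f^{(t-1)}-\gamma\big(C_{X_t}\hat f^{(t-1)}+\xi_{X_t}\big),\qquad \hat f=\hat f^{(n)}.
\end{equation}
The second part passes a query point $x$ through the same data in reverse order:
\begin{equation}\label{Eq:back}
w^x_n=k_x,\qquad w^x_{t-1}=(I-\gamma C_{X_t})w^x_t,\qquad t=n,\ldots,1.
\end{equation}
The function $w_0^x$ is the part of $k_x$ that the data leave unresolved. We define
\begin{equation}\label{Eq:est}
\tilde f(x)=\hat f(x)-B\nh{w^x_0}-\gamma^2\sum_{t=1}^n\Vert\nabla^2w^x_t(X_t)\Vert_F^2,\qquad \tilde p\propto e^{\tilde f}q_0 .
\end{equation}
The function $\tilde f$ is bounded, so $\tilde p$ is a density. Each $w_t^x$ lies in the span of $k_x$ and the $\partial_ik_{X_s}$. Hence $\tilde f(x)$ can be evaluated with $O(n^2d^3)$ arithmetic operations and evaluations of derivatives of $k$ and $\log q_0$.

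The risk of $\tilde p$ depends on two quantities, defined for $\lambda>0$ by
$$\tau(\lambda)=\lambda\,\E\ip{k_X}{(C+\lambda I)^{-1}k_X},\qquad \Gamma(\lambda)=\sup_{g\ne0}\frac{\E\Vert\nabla^2g(X)\Vert_F^2}{\ip{g}{(C+\lambda I)g}} .$$
The first measures how well gradients determine function values at a typical point. The second measures the noise caused by the Laplacian in the loss. The next result is proved in Section~\ref{subsec:general}.

\begin{theorem}[KL risk without isoperimetry]\label{Thm:general}
Suppose \textbf{\emph{(A)}}--\textbf{\emph{(C)}} hold, and let $\lambda=1/(n\gamma)$.

\noindent(i) For every $x\in\R^d$, $\E e^{\tilde f(x)}\le e^{f_0(x)+M\gamma/2}$.

\noindent(ii) $\E\,KL(p_0\Vert\tilde p)\le 2B\sqrt{\tau(\lambda)+\kappa^2\gamma}+\gamma\big(2\Gamma(\lambda)+M/2\big)$.
\end{theorem}

\begin{remark}
\emph{(i)} The bound involves only averages under $p_0$. An uncorrected estimate can be accurate wherever the data lie and still put most of its mass elsewhere. Part (i) excludes this.

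\emph{(ii)} We always have $\Gamma(\lambda)\le d\kappa^2/\lambda$. If $\HH$ contains no nonzero constant, then $C$ is injective and $\tau(\lambda)\to0$ as $\lambda\to0$. In that case $\gamma=n^{-2/3}$ gives a consistent estimator.
\end{remark}

\section{Density Estimation in $\PP$: Gaussian Kernel}\label{Sec:gaussian}

From now on, $k$ is the Gaussian kernel. We first give an inequality that replaces isoperimetry, and then derive sample complexities from it.

\subsection{A Poincar\'e-type Inequality without Connectivity}

\begin{theorem}\label{Thm:poincare}
Let $d\ge5$ and let $m\in\{1,\ldots,d\}$. Let $p$ be any positive $C^2$ density on $\R^d$ with $\Vert\nabla^2\log p\Vert\le M$, and put $\Lambda=2d(M+7)$. Then, for every $g\in\HH$,
$$\Vert g\Vert_{L^2(p)}\le\Lambda^m\Big(\Vert\nabla g\Vert^2_{L^2(p)}+e^{-d}\nh g^2\Big)^{1/2}+\Big(\frac{8m^2}{d}\Big)^{m/2}\nh g .$$
\end{theorem}

The proof is in Section~\ref{subsec:poincare}. The inequality has the form of a weak Poincar\'e inequality \citep{Rockner01}, but its constants do not depend on the distances or barriers between the modes of $p$. For fixed $m$ and $M=\mathrm{poly}(d)$, the first constant is polynomial in $d$ and the second is $O(d^{-m/2})$. So a function of polynomial norm cannot be flat on two heavy modes and take different values on them. This explains why the negative results of \citet{Koehler23} do not apply here.

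\subsection{Sample Complexity}

For $N\ge1$, let
$$\mathcal E_N=\inf\big\{\E\,\mathrm{dist}(k_X,\mathcal S)^2:\ \mathcal S\subset\HH\text{ a subspace},\ \dim\mathcal S\le N\big\}.$$
This is the error of uncentered kernel principal component analysis with $N$ components. Let $f_{\lambda,n}=-(\hat C+\lambda I)^{-1}\hat\xi$ be the estimator of \citet{Sriperumbudur17}, where $\hat C$ and $\hat\xi$ are the sample means of $C_{X_t}$ and $\xi_{X_t}$. The following theorem is proved in Section~\ref{subsec:gaussian}.

\begin{theorem}[Rates in high dimension]\label{Thm:gaussian}
Fix $c\ge1$. Suppose \textbf{\emph{(B)}} and \textbf{\emph{(C)}} hold with $B,M_0\le d^c$, and let $\gamma=d^{-5c}$. The following hold for all $d$ larger than a constant depending only on $c$.

\noindent(i) If $d^{50c^2}\le n\le e^d$, then $\E\Vert\hat f-f_0\Vert^2_{L^2(p_0)}\le d^{-c}$.

\noindent(ii) If $n\ge d^{200c^2}$ and $\lambda=n^{-1/4}$, then $\Vert f_{\lambda,n}-f_0\Vert^2_{L^2(p_0)}\le d^{-c}$ with probability at least $1-d^{-c}$.

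\noindent(iii) For every $N\ge1$ such that $Nd^{50c^2}\le n\le e^d$,
$$\E\,KL(p_0\Vert\tilde p)\le2B\sqrt{\mathcal E_N}+d^{-c}.$$
\end{theorem}

\begin{remark}
\emph{(i)} Any inverse polynomial accuracy in (i) and (ii) is obtained by increasing $c$. These parts show that the ratio $p_0(x)/p_0(x')$ is learned in polynomial time for most pairs of points drawn from $p_0$, even when the two points lie in different modes.

\emph{(ii)} The estimator does not depend on $N$, so (iii) holds for the best $N$ that the sample size permits.
\end{remark}

Part (iii) covers the usual examples of failure of score matching, which have a few narrow and distant modes.

\begin{corollary}[Separated modes]\label{Cor:modes}
In the setting of Theorem~\ref{Thm:gaussian}, fix $\delta>0$. Suppose that $p_0$ puts mass at least $1-d^{-4c}$ on a union of at most $d^c$ balls of radius $d^{-\delta}$, with arbitrary unknown centers. Then $\E\,KL(p_0\Vert\tilde p)\le4d^{-c}$ for some $n=d^{O(c^2+c/\delta)}$ and all large $d$.
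\end{corollary}

Indeed, translate $\mathcal S_D$ to each center, with $D=\lceil2c/\delta\rceil$. By \eqref{Eq:taylor}, $\mathcal E_N\le2d^{-4c}$ for $N=\lceil d^c\rceil(d+1)^D$, and Theorem~\ref{Thm:gaussian}(iii) applies.

\section{Optimality among Efficient Estimators}\label{Sec:optimal}

We now fix $q_0=N(0,I_d/d)$. Typical distances between draws from $q_0$ are then comparable to the bandwidth, as under the usual median heuristic. Let
$$\mathcal Q_{d,c}=\Big\{p_f:\ \nh f\le d^c,\ \int_{|x|>2}p_f\,dx\le d^{-3c}\Big\}.$$

An estimator $\hat p$ maps the sample and some random bits to an arbitrary density on $\R^d$. We say that it has \emph{size $S$} if a Boolean circuit with $S$ gates does the following whenever $x,X_1,\ldots,X_n$ have norm at most $2^d$. It reads the random bits and finitely many binary digits of these points. It then returns $\log\hat p(x)$ to within $1/10$, up to an additive constant that does not depend on $x$. The value $-\infty$ is allowed. Thus $\hat p$ need not be normalized by the circuit, need not be easy to sample, and need not belong to $\PP$.

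The lower bound uses the subexponential form of the decision linear assumption of \citet{BBS04}.
\begin{itemize}
\item[\textbf{(D)}] For each $\ell$ there are groups $\mathbb G,\mathbb G'$ of prime order $Q\in[2^{\ell-1},2^\ell]$, a generator $\mathsf g$ of $\mathbb G$, and a non-degenerate bilinear map $\mathbb G\times\mathbb G\to\mathbb G'$. Group elements have unique encodings. Membership in $\mathbb G$, the group operations and the bilinear map have circuits of size $\ell^{O(1)}$. Write $[y]=\mathsf g^y$. Let $a,b\in\mathbb Z_Q\setminus\{0\}$ and $r,s\in\mathbb Z_Q$ be independent and uniform. For some $\alpha>0$ and all large $\ell$, no circuit of size $2^{\ell^\alpha}$, given $([a],[b],[ar],[bs],[u])$, distinguishes $u=r+s$ from an independent uniform $u$ with advantage $1/20$.
\end{itemize}
Our main result is proved in Section~\ref{subsec:threshold}.

\begin{theorem}[The computational threshold]\label{Thm:threshold}
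Fix $c\ge17$ and $\delta>0$.

\noindent(i) The MLE over $\{\nh f\le d^c\}$ has KL risk at most $2d^c/\sqrt n$ on $\mathcal Q_{d,c}$.

\noindent(ii) Let $n=\lceil d^{(2c+\delta)\log d/\log\log d}\rceil$, $B=d^c$ and $\gamma=d^{-5c}$. Then $\tilde p$ has size $n^{O(1)}$, and
$$\sup_{p_0\in\mathcal Q_{d,c}}\E\,KL(p_0\Vert\tilde p)\to0\quad\text{as }d\to\infty.$$

\noindent(iii) Suppose \textbf{\emph{(D)}} holds. There is $\beta>0$ such that, for all large $d$, every estimator $\hat p$ of size at most $2^{d^\beta}$ that uses $n\le d^{(2c-\delta)\log d/\log\log d}$ samples satisfies
$$\sup_{p_0\in\mathcal Q_{d,c}}\E\Vert\hat p-p_0\Vert_{L^1}>\frac25,\qquad\text{and hence}\qquad\sup_{p_0\in\mathcal Q_{d,c}}\E\,KL(p_0\Vert\hat p)>\frac2{25}.$$
\end{theorem}

\begin{remark}
\emph{(i)} Parts (i) and (ii) are unconditional and hold for all $c\ge1$. Part (i) is standard and is included for comparison. The number $17$ is the cost of our construction, which we have not optimized.

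\emph{(ii)} Under \textbf{(D)}, no polynomial-time estimator learns $\mathcal Q_{d,c}$. Moreover, no estimator of subexponential size improves the sample complexity $n$ of $\tilde p$ to $n^{1-\epsilon}$ for a fixed $\epsilon>0$. Likewise, the factor $N$ in Theorem~\ref{Thm:gaussian}(iii) cannot be replaced by $N^{1-\epsilon}$ for any such estimator.

\emph{(iii)} Theorem~\ref{Thm:gaussian}(i) applies to $\mathcal Q_{d,c}$, so the log-density on the data is learnable in polynomial time. The hard task is to exclude regions that contain no data. The likelihood does this through $A(f)$, and $\tilde p$ does it through $\nh{w_0^x}$.
\end{remark}

\section{Summary \& Discussion}

We have shown that, for Gaussian kernel exponential families in high dimension, multimodality does not prevent score matching from learning the log-density in polynomial time. Learning the density is harder. The sample complexity of maximum likelihood is governed by the norm of $f_0$. That of efficient estimators is governed by the number of kernel principal components needed at resolution $1/B$, and a corrected form of score matching attains it up to a factor $n^{o(1)}$.

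Three questions remain. First, our polynomial exponents are large and the results are asymptotic in $d$, so the correction in \eqref{Eq:est} needs a finer analysis before practical use. Second, Theorem~\ref{Thm:poincare} exploits the rigidity of $\HH$, and all our guarantees assume $p_0\in\PP$. We do not know how much misspecification they tolerate. Third, Theorem~\ref{Thm:general} applies to other kernels, such as inverse multiquadrics and sufficiently smooth Mat\'ern kernels, and their computational thresholds are unknown.

\section{Proofs}\label{Sec:proofs}

\subsection{Proof of Theorem~\ref{Thm:general}}\label{subsec:general}

Fix $x$ and write $w_t=w_t^x$. The function $w_t$ depends only on $X_{t+1},\ldots,X_n$, so it is independent of $X_t$. Since $0\le\gamma C_{X_t}\le I$, we have
$\nh{w_{t-1}}^2\le\nh{w_t}^2-\gamma|\nabla w_t(X_t)|^2$. Therefore, for every sample,
\begin{equation}\label{Eq:energy}
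\nh{w_t}\le1,\qquad\gamma\sum_{t=1}^n|\nabla w_t(X_t)|^2\le1 .
\end{equation}
The errors $e_t=\hat f^{(t)}-f_0$ satisfy $e_t=(I-\gamma C_{X_t})e_{t-1}-\gamma\zeta_{X_t}$. By \eqref{Eq:zeta} and \eqref{Eq:back},
$$\ip{w_t}{e_t}=\ip{w_{t-1}}{e_{t-1}}-\gamma Lw_t(X_t).$$
Summing over $t$ gives
\begin{equation}\label{Eq:dual}
\hat f(x)-f_0(x)=-\ip{w_0}{f_0}-\gamma\sum_{t=1}^nLw_t(X_t).
\end{equation}

\noindent(i) Define
$$U_t=-\gamma Lw_t(X_t)-\gamma^2\Vert\nabla^2w_t(X_t)\Vert_F^2-\tfrac M2\gamma^2|\nabla w_t(X_t)|^2 .$$
The Hessian of $u=-\gamma w_t$ has norm at most $\gamma\kappa\le1/2$. Lemma~\ref{Lem:stein}(i) therefore gives $\E[e^{U_t}\mid X_{t+1},\ldots,X_n]\le1$. Since $U_t$ depends only on $X_t,\ldots,X_n$, we can integrate out $X_1,X_2,\ldots$ in turn to obtain $\E e^{\sum_tU_t}\le1$. By \eqref{Eq:est}, \eqref{Eq:energy}, \eqref{Eq:dual} and $|\ip{w_0}{f_0}|\le B\nh{w_0}$,
$$\tilde f(x)-f_0(x)\le\sum_tU_t+M\gamma/2 .$$
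This proves (i).

\smallskip\noindent(ii) We have
$$KL(p_0\Vert\tilde p)=\int(f_0-\tilde f)\,p_0\,dx+\log\int e^{\tilde f-f_0}p_0\,dx .$$
By Jensen's inequality and (i), the second term has expectation at most $M\gamma/2$. Each $Lw_t(X_t)$ has mean zero by Lemma~\ref{Lem:stein}(ii). So \eqref{Eq:dual} gives
\begin{equation}\label{Eq:first}
\E[f_0(x)-\tilde f(x)]\le2B\,\E\nh{w_0}+\gamma^2\sum_t\E\Vert\nabla^2w_t(X_t)\Vert_F^2 .
\end{equation}
By independence and \eqref{Eq:energy}, $\gamma\sum_t\E\ip{w_t}{Cw_t}\le1$. Since $n\gamma\lambda=1$, it follows that
\begin{equation}\label{Eq:hess}
\gamma^2\sum_t\E\Vert\nabla^2w_t(X_t)\Vert_F^2\le\gamma^2\Gamma(\lambda)\sum_t\big(\E\ip{w_t}{Cw_t}+\lambda\big)\le2\gamma\Gamma(\lambda).
\end{equation}
Next, iterating \eqref{Eq:back} yields
$$w_0=(I-\gamma C)^nk_x-\gamma\sum_{t=1}^n(I-\gamma C)^{t-1}(C_{X_t}-C)w_t .$$
The $t$-th summand has mean zero given $X_{t+1},\ldots,X_n$, so the summands are orthogonal. Also,
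$\E\nh{(C_{X_t}-C)w_t}^2\le\E\nh{C_{X_t}w_t}^2\le\kappa^2\E\ip{w_t}{Cw_t}$. Hence
\begin{equation}\label{Eq:var}
\E w_0=(I-\gamma C)^nk_x,\qquad\E\nh{w_0-\E w_0}^2\le\kappa^2\gamma .
\end{equation}
For $0\le s\le1/\gamma$ we have $(1-\gamma s)^{2n}\le\lambda/(s+\lambda)$. Consequently
$$\E\nh{w_0}^2\le\lambda\ip{k_x}{(C+\lambda I)^{-1}k_x}+\kappa^2\gamma .$$
Integrate \eqref{Eq:first} against $p_0$, and use this bound, \eqref{Eq:hess} and the Cauchy-Schwarz inequality.\qed

\subsection{Proof of Theorem~\ref{Thm:poincare}}\label{subsec:poincare}

Write $k_x=\psi_x+\phi_x$, where
$$\phi_x=(1+\Delta/d)^mk_x,\qquad\psi_x=-\sum_{j=1}^m\binom mjd^{-j}\Delta^jk_x .$$
The variable $1-|\omega|^2/d$ is a quadratic polynomial in $\omega\sim N(0,I_d)$ with $L^2$ norm $\sqrt{2/d}$. By Gaussian hypercontractivity, the $L^r$ norm of a quadratic polynomial is at most $r-1$ times its $L^2$ norm for $r\ge2$ \citep[Theorem 5.10]{Janson97}. So \eqref{Eq:fourier} gives
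\begin{equation}\label{Eq:phi}
\nh{\phi_x}^2=\E(1-|\omega|^2/d)^{2m}\le\eta:=(8m^2/d)^m\qquad\text{for all }x .
\end{equation}
Put $W=\Vert\nabla g\Vert^2_{L^2(p)}+e^{-d}\nh g^2$. Using $|\Delta^jg|\le d^{j/2}\Vert\nabla^{2j}g\Vert_F$ and Lemma~\ref{Lem:interp}, we obtain
\begin{equation}\label{Eq:psi}
\Big(\int\ip{g}{\psi_x}^2p(x)\,dx\Big)^{1/2}\le\sum_{j=1}^m\binom mjd^{-j/2}\Lambda^{j}W^{1/2}\le(1+\Lambda/\sqrt d)^mW^{1/2}\le\Lambda^mW^{1/2}.
\end{equation}
The theorem follows from $g(x)=\ip g{\psi_x}+\ip g{\phi_x}$.\qed

\subsection{Proof of Theorem~\ref{Thm:gaussian}}\label{subsec:gaussian}

Constants in this proof depend only on $c$, and $d$ is large. We apply Theorem~\ref{Thm:poincare} to $p=p_0$ with $m=\lceil5c\rceil\le6c$. Since $M\le3d^c$, we have
$$\Lambda\le d^{3c},\qquad\Lambda^{2m}\le d^{36c^2},\qquad\eta=O(d^{-5c}).$$
In (i) and (iii), let $\lambda=1/(n\gamma)$, and take $N=1$ in (i). The conditions on $n$ give $\lambda\ge e^{-d}$ and $N\Lambda^{2m}\lambda\le d^{-5c}$. Lemma~\ref{Lem:interp} with $j=2$ gives $\Gamma(\lambda)\le\Lambda$.

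\smallskip\noindent(i) Let $h=(I-\gamma C)^nf_0$. By \eqref{Eq:dual} and \eqref{Eq:var},
$$f_0(x)-\hat f(x)=h(x)+\ip{w_0-\E w_0}{f_0}+\gamma\sum_tLw_t(X_t).$$
The second term has second moment at most $4B^2\gamma$. The summands in the third term are orthogonal. By Lemma~\ref{Lem:stein}(iii), \eqref{Eq:energy} and \eqref{Eq:hess}, that term has second moment at most $\gamma(2\Lambda+M)$. For the first term, $\nh h\le B$ and $\ip h{Ch}\le\lambda B^2$. Theorem~\ref{Thm:poincare} then gives $\Vert h\Vert^2_{L^2(p_0)}\le4\Lambda^{2m}\lambda B^2+2\eta B^2$. All three bounds are $O(d^{-2c})$.

\smallskip\noindent(ii) Here $\lambda=n^{-1/4}$. The error $g=f_{\lambda,n}-f_0$ satisfies $(\hat C+\lambda I)g=-\hat\zeta-\lambda f_0$, where $\hat\zeta$ is the mean of the $\zeta_{X_t}$. By \eqref{Eq:zeta}, \eqref{Eq:fourier} and Lemma~\ref{Lem:stein}(ii), we have $\E\zeta_X=0$ and
$$\E\nh{\zeta_X}^2\le2d(d+2)+2Md\le d^{3c}.$$
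The squared Hilbert-Schmidt norm of $C_x$ is $d$. By Chebyshev's inequality, $\nh{\hat\zeta}\le\lambda$ and $\Vert\hat C-C\Vert\le\lambda$ with probability at least $1-2d^{3c}n^{-1/2}\ge1-d^{-c}$. On this event, $\nh g\le B+1$ and $\ip g{\hat Cg}\le\lambda(B+1)^2$, so that $\ip g{Cg}\le2\lambda(B+1)^2$. Theorem~\ref{Thm:poincare} gives $\Vert g\Vert^2_{L^2(p_0)}=O(d^{-3c})$.

\smallskip\noindent(iii) The operator $P_\lambda=\lambda^{1/2}(C+\lambda I)^{-1/2}$ is a contraction, and $\tau(\lambda)=\E\nh{P_\lambda k_X}^2$. Let $\dim\mathcal S\le N$, and let $(v_i)$ be an orthonormal basis of $P_\lambda\mathcal S$. The component of $P_\lambda k_x$ orthogonal to $P_\lambda\mathcal S$ has norm at most $\mathrm{dist}(k_x,\mathcal S)$. By \eqref{Eq:phi}, the component in $P_\lambda\mathcal S$ has squared norm at most $2\sum_i\ip{P_\lambda v_i}{\psi_x}^2+2\eta$. By \eqref{Eq:psi} and $\lambda\ge e^{-d}$,
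$$\E\ip{P_\lambda v_i}{\psi_X}^2\le\Lambda^{2m}\ip{P_\lambda v_i}{(C+\lambda I)P_\lambda v_i}=\Lambda^{2m}\lambda .$$
Taking the infimum over $\mathcal S$, we get
$$\tau(\lambda)\le\mathcal E_N+2N\Lambda^{2m}\lambda+2\eta=\mathcal E_N+O(d^{-5c}).$$
Theorem~\ref{Thm:general}(ii) now bounds the risk by $2B\sqrt{\mathcal E_N}+O(d^{-3c/2})$.\qed

\subsection{Proof of Theorem~\ref{Thm:threshold}}\label{subsec:threshold}

(i) Let $\bar f$ be the MLE, and let $\bar k=\frac1n\sum_tk_{X_t}$. The likelihood of $\bar f$ is at least that of $f_0$, so
$$KL(p_0\Vert p_{\bar f})\le\ip{\bar f-f_0}{\bar k-\E k_X}\le2d^c\nh{\bar k-\E k_X}.$$
The last norm has expectation at most $n^{-1/2}$.

\smallskip\noindent(ii) Let $D$ be the least integer with $4^{D+1}/(D+1)!\le d^{-2c}/\log d$. Stirling's formula gives $D=(2c+o(1))\log d/\log\log d$. For $N=(d+1)^D$, \eqref{Eq:taylor} yields $\mathcal E_N\le d^{-3c}+d^{-2c}/\log d$ on $\mathcal Q_{d,c}$. For large $d$ we have $Nd^{50c^2}\le n\le e^d$, and $M_0=d$. Theorem~\ref{Thm:gaussian}(iii) therefore bounds the risk by $O((\log d)^{-1/2})$.

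For the size, note that \eqref{Eq:sgd} and \eqref{Eq:back} each consist of $n$ linear steps. For inputs of norm at most $2^d$, the coefficients of these steps, and their Lipschitz constants in the inputs, are at most $2^{O(d)}$. Hence $\mathrm{poly}(n,d)$ bits of precision suffice to evaluate $\tilde f+\log q_0$.

\smallskip\noindent(iii) The KL bound follows from the $L^1$ bound by Pinsker's inequality. We prove the $L^1$ bound in five steps. The idea is to build a density concentrated near the solutions of a system of equations. Most solutions carry one secret tag, and a term of high degree in $f_0$ suppresses them while being almost invisible on the data. A good estimator must suppress them too, and this reveals the rank of a hidden matrix.

Fix a small $\theta>0$ with $(1-2\theta)(2c-4\theta)>2c-\delta$, and put
$$\ell=\lceil d^\theta\rceil,\qquad K=\lceil d^{1-2\theta}\rceil,\qquad T=\{0,1,\ldots,2^{\lfloor\ell/2\rfloor}-1\}\subset\mathbb Z_Q .$$
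Let $D$ now be the largest even integer with $\ell^2\sqrt{D!}\le d^c/2$. Then $D=(2c-4\theta+o(1))\log d/\log\log d$. For $n$ as in the statement, it follows that
\begin{equation}\label{Eq:small}
n\ell^4(8D/K)^D\to0,\qquad n\ell/|T|\to0,\qquad |T|/Q\to0 .
\end{equation}
Throughout, $d$ is large and all error terms are uniform over the instances.

\smallskip\noindent\emph{Step 1: A system of equations with a hidden tag.}
A challenge in \textbf{(D)} provides the entrywise encoding $[\bA]$ of
$$\bA=\begin{pmatrix}a&0&1\\0&b&1\\ar&bs&u\end{pmatrix},\qquad\det\bA=ab(u-r-s).$$
This matrix has rank $2$ if $u=r+s$ and is invertible otherwise. Choose $z\in T$ and $\bR\in\mathbb Z_Q^{3\times3}$ uniformly, and put $\bW=\bA\bR-zI$. A \emph{solution with tag $t\in T$} is a pair $(\bv_1,\bv_2)\in\mathbb Z_Q^3\times\mathbb Z_Q^3$ such that
\begin{equation}\label{Eq:system}
\bA\bv_1+(\bW+tI)\bv_2=0,\qquad\text{that is,}\qquad\bA(\bv_1+\bR\bv_2)+(t-z)\bv_2=0 .
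\end{equation}
For $t\ne z$ there are exactly $Q^3$ solutions. They are parametrized by $\by\in\mathbb Z_Q^3$ through
\begin{equation}\label{Eq:trapdoor}
\bv_2=-(t-z)^{-1}\bA\by,\qquad\bv_1=\by-\bR\bv_2 .
\end{equation}
So the encoding of a uniform solution with tag $t\neq z$ can be computed from $[\bA]$, $\bR$ and $z$. For $t=z$ there are $Q^4$ solutions if $\bA$ has rank $2$, and $Q^3$ if it is invertible.

Define the \emph{special solution} with tag $z$ as $(-\bR\bv_2,\bv_2)$, with $\bv_2$ uniform. We claim that, given $(\bA,\bW,z)$, its law is within total variation distance $Q^{-3}$ of the uniform law on the solutions with tag $z$. This is clear when $\bA$ is invertible. When $\bA$ has rank $2$, the matrix $\bR$ is conditionally distributed as $\bR_0+\mathbf n\mathbf h^\top$. Here $\bR_0$ is fixed, $\mathbf n$ spans $\ker\bA$, and $\mathbf h$ is uniform. For $\bv_2\ne0$, the vector $-\bR\bv_2$ is therefore uniform on $-\bR_0\bv_2+\ker\bA$, which proves the claim.

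The conditional law of solutions drawn by \eqref{Eq:trapdoor} does not depend on $\bR$. Hence, given $(\bA,\bW,z)$, they are independent of each other and of the special solution.

\smallskip\noindent\emph{Step 2: Boolean encoding.}
We need a map $\chi:T\to\{\pm1\}^K$ whose coordinates are $2D$-wise independent uniform signs when $t$ is uniform. Read $2D\lceil\log_2K\rceil$ bits of $t$ as a polynomial of degree less than $2D$ over the field with $2^{\lceil\log_2K\rceil}$ elements. Take the first bit of its value at each of $K$ distinct points. Every coordinate of $\chi(t)$ is a parity of bits of $t$.

Consider a circuit of fan-in two with $[\bA]$ and $[\bW]$ built in. Its input is $t$ and six strings. It checks that the strings encode elements $[\bv_1],[\bv_2]$ of $\mathbb G$, verifies \eqref{Eq:system} using the bilinear map, and computes $\chi(t)$. It has $\ell^{O(1)}+O(K\ell)$ inputs and gates. This is at most $d$ if $\theta$ is small enough, and we pad with constant gates to exactly $d$.

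Assign a sign $\sigma_i$ to each input and gate, with $\sigma_1,\ldots,\sigma_K$ carrying $\chi(t)$. Impose one constraint for each gate and one for acceptance. This gives at most $2d$ constraints, each on at most three signs. Since encodings are unique, the \emph{satisfying} $\sigma\in\{\pm1\}^d$ correspond bijectively to tagged solutions. Let $\Sigma_v$ and $\Sigma_h$ be the satisfying $\sigma$ with tag different from $z$ and equal to $z$, respectively. We call them visible and hidden.

Let $\Phi$ be the sum of the multilinear polynomials that indicate violation of each constraint. It is a sum of at most $16d$ multilinear monomials of degree at most three, with coefficients in $[-1,1]$. It depends on $\bA$ and $\bW$ only.

\smallskip\noindent\emph{Step 3: The density.}
Let $\mu_i=K^{-1/2}$ for $i\le K$ and $\mu_i=(d-K)^{-1/2}$ for $i>K$, so that $|\mu|^2=2$. Put $V(x)=\sum_i(x_i^2-\mu_i^2)^2$. Define $f_0=F_1-F_2-F_3$, where
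\begin{align*}
F_1(x)&=d^{16}e^{-|x|^2/2}\big(|x|^2-V(x)\big),\\
F_2(x)&=d^2e^{-|x|^2/2}\,\Phi(x_1/\mu_1,\ldots,x_d/\mu_d),\\
F_3(x)&=\ell^2e^{-|x|^2/2}\Big(K^{-1/2}\sum_{i\le K}\chi_i(z)x_i\Big)^D\ge0 .
\end{align*}
Expanding in the orthonormal basis of Section~\ref{Sec:notation} gives $\nh{F_1}\le7d^{16.5}$ and $\nh{F_2}\le16d^{4.5}$. By rotation invariance, $\nh{F_3}=\ell^2\sqrt{D!}\le d^c/2$. Thus $\nh{f_0}\le d^c$.

Let $\mathcal G=\{x:V(x)\le d^{-10}\}$. On $\mathcal G$ we have $\big||x_i|/\mu_i-1\big|\le d^{-4}$ for all $i$, and so $|x|<2$. For $x\in\mathcal G$ with sign vector $\sigma$, it follows that $\Phi(x_1/\mu_1,\ldots,x_d/\mu_d)=\Phi(\sigma)+O(d^{-3})$. Therefore, on $\mathcal G$,
\begin{equation}\label{Eq:cases}
\begin{aligned}
&|F_2(x)|=O(1/d)&&\text{if $\sigma$ is satisfying},\\
&F_2(x)\ge d^2/10&&\text{if $\sigma$ is not satisfying},\\
&F_3(x)\ge\ell^2/10&&\text{if }\sigma\in\Sigma_h .
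\end{aligned}
\end{equation}
The function $se^{-s/2}$ has maximum $2/e$, and it is at most $4/e^2<2/e-e^{-2}$ for $s\ge4$. Treating $|x|\le2$ and $|x|>2$ separately, we obtain
\begin{equation}\label{Eq:outside}
F_1(x)\le2d^{16}/e-e^{-2}d^6\qquad\text{for }x\notin\mathcal G .
\end{equation}
On the other hand, $F_1(\mu)=2d^{16}/e$ and $F_1$ is $\nh{F_1}$-Lipschitz. The ball of radius $d^{-17}$ about $\mu$ lies in $\mathcal G$. Integrating over this ball gives
\begin{equation}\label{Eq:Z}
Z:=\int_{\mathcal G}e^{F_1}q_0\,dx\ge\exp\big(2d^{16}/e-O(d\log d)\big).
\end{equation}

Let $\nu=Z^{-1}e^{F_1}q_0\mathbf 1_{\mathcal G}$. This density is invariant under sign changes of the coordinates, and it does not depend on the instance. Let $Y$ be distributed as the vector of absolute values of a draw from $\nu$. For $\Sigma\subset\{\pm1\}^d$, let $\nu_\Sigma$ be the density of $(\sigma_iY_i)_{i\le d}$, with $\sigma$ uniform on $\Sigma$ and independent of $Y$. It equals $2^d\nu/|\Sigma|$ on the orthants indexed by $\Sigma$.

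\smallskip\noindent\emph{Step 4: The term $F_3$ is invisible in the sample.}
Assume that $\bA$ has rank $2$. Let $p_0=p_{f_0}$, and let $p^\circ$ be the density proportional to $e^{-F_2}\nu_{\Sigma_v}$. By \eqref{Eq:cases}, $p^\circ=(1+O(1/d))\nu_{\Sigma_v}$.

Under $\nu_{\Sigma_v}$, the tag is uniform on $T\setminus\{z\}$, so its law is at most twice the uniform law on $T$. For $2D$-wise independent uniform signs $\epsilon_i$, we have $\E(\sum_i\epsilon_iy_i)^{2D}\le(2D|y|^2)^D$. Applying this conditionally on $Y$, with $|Y|<2$, gives
\begin{equation}\label{Eq:F3}
\int F_3^2\,p^\circ\,dx\le2\int F_3^2\,\nu_{\Sigma_v}\,dx\le4\ell^4(8D/K)^D=o(1/n).
\end{equation}

Let $\mathcal G_v$ be the support of $\nu_{\Sigma_v}$. By \eqref{Eq:cases} and \eqref{Eq:F3}, the integral of $e^{f_0}q_0$ over $\mathcal G_v$ is at least $\frac12Z2^{-d}|\Sigma_v|$. Relative to this quantity, the integral of $e^{f_0}q_0$ over the remaining regions is at most:
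\begin{itemize}
\item $\exp(-e^{-2}d^6+O(d^{4.5}))$ outside $\mathcal G$, by \eqref{Eq:outside}, \eqref{Eq:Z} and $|F_2|\le\nh{F_2}$;
\item $2^{d+1}e^{-d^2/10}$ on the points of $\mathcal G$ whose sign vector is not satisfying;
\item $4Qe^{-\ell^2/10}$ on the points of $\mathcal G$ whose sign vector is in $\Sigma_h$.
\end{itemize}
Hence $p_0$ puts mass at most $2^{-\ell}$ outside $\mathcal G_v$. In particular, $p_0\in\mathcal Q_{d,c}$.

Conditioned on $\mathcal G_v$, the density $p_0$ is proportional to $e^{-F_3}p^\circ$. Since $F_3\ge0$, the KL divergence from $p^\circ$ to this conditional density is
$$\int F_3\,p^\circ\,dx+\log\int e^{-F_3}p^\circ\,dx\le\frac12\int F_3^2\,p^\circ\,dx .$$
Pinsker's inequality, \eqref{Eq:small} and \eqref{Eq:F3} now give
\begin{equation}\label{Eq:close}
\Vert p_0^{\otimes n}-(p^\circ)^{\otimes n}\Vert_{L^1}=o(1),\qquad\Vert p_0-\nu_{\Sigma_v}\Vert_{L^1}=o(1).
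\end{equation}

\smallskip\noindent\emph{Step 5: The distinguisher.}
Suppose that $\hat p$ has size $S\le2^{d^\beta}$, where $\beta=\alpha\theta/2$, and $L^1$ risk at most $2/5$ on $\mathcal Q_{d,c}$. Given $[\bA]$, choose $z$ and $\bR$, compute $[\bW]$, and proceed as follows, using a fresh copy of $Y$ for each point.
\begin{enumerate}
\item Draw $\ell n$ points from $\nu_{\Sigma_v}$, using \eqref{Eq:trapdoor} and the circuit of Step 2. Accept each point $x$ with probability $e^{-F_2(x)-1}$. With probability $1-o(1)$ at least $n$ points are accepted. The first $n$ of them are independent draws from $p^\circ$, and we use them as the sample for $\hat p$.
\item Draw one more point $X^v$ from $\nu_{\Sigma_v}$. Form a point $X^h$ in the same way from the special solution.
\item Using the same random bits for $\hat p$ at both points, evaluate $\log\hat p-\log q_0-F_1$ at $X^v$ and $X^h$, to within $1/5$ up to a common constant. Output $1$ if the computed value at $X^v$ is strictly larger.
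\end{enumerate}
This procedure reads only $\mathrm{poly}(S,n,d)$ digits of the copies of $Y$. Rounding in the acceptance probabilities and uniform draws changes its output probability by $o(1)$. The copies of $Y$ and the random bits are independent of the challenge, so by averaging they can be fixed without reducing the advantage. The result is a circuit of size $\mathrm{poly}(S,n,d)\le2^{\ell^\alpha}$.

Suppose first that $\bA$ is invertible. Then $\bW$ is uniform for each $z$, so $z$ is uniform given $(\bA,\bW)$. By \eqref{Eq:small}, replacing the $\ell n+1$ visible tags by independent uniform elements of $T$ costs $o(1)$ in total variation. After this replacement, given $(\bA,\bW)$, the points $X^v$ and $X^h$ are independent, identically distributed, and independent of the sample. The output is therefore $1$ with probability at most $1/2+o(1)$. A uniform $u$ gives an invertible matrix with probability $1-1/Q$.

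Suppose now that $\bA$ has rank $2$, and condition on $(\bA,\bW,z)$. By Step 1 and \eqref{Eq:close}, at a cost of $o(1)$ we may assume that the sample has law $p_0^{\otimes n}$, that $X^v\sim\nu_{\Sigma_v}$ and $X^h\sim\nu_{\Sigma_h}$, and that all three are independent. On $\mathcal G$, define
$$\varrho=\frac{|\Sigma_v|\,\hat p}{2^d\nu}.$$
The procedure compares the values of $\log\varrho$ at $X^v$ and $X^h$. On $\mathcal G_v$ we have $\varrho=\hat p/\nu_{\Sigma_v}$. Hence
$$\Pr\big(\varrho(X^v)<\tfrac12\big)\le2\,\E\int(\nu_{\Sigma_v}-\hat p)_+\,dx=\E\Vert\hat p-\nu_{\Sigma_v}\Vert_{L^1}\le\tfrac25+o(1).$$
Since $\hat p$ has total mass one,
$$\E\varrho(X^h)\le|\Sigma_v|/|\Sigma_h|\le|T|/Q=o(1).$$
So, with probability at least $3/5-o(1)$, we have $\varrho(X^v)\ge1/2$ and $\varrho(X^h)\le1/4$. The output is then $1$, because $\log2>2/5$.

The advantage is thus at least $1/10-o(1)$, which contradicts \textbf{(D)}.\qed

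\appendix
\section{Appendix: Technical Results}

In this appendix, $p$ is a positive $C^2$ density on $\R^d$ with $\Vert\nabla^2\log p\Vert\le M$. Expectations are under $p$, and $Lu=\Delta u+\nabla\log p\cdot\nabla u$.

\subsection{Bounds on the Operator $L$}

Part (i) below uses the change of variables familiar from analysis on Wiener space \citep{Ustunel00}. For linear $u$, it is the known sub-Gaussian bound for the score \citep{Negrea22}. Part (iii) follows from the integrated Bochner identity \citep{Bakry14}.

\begin{appxlem}\label{Lem:stein}
(i) If $u\in C^2$ and $\Vert\nabla^2u\Vert\le1/2$ everywhere, then
$$\E\exp\Big(Lu-\Vert\nabla^2u\Vert_F^2-\tfrac M2|\nabla u|^2\Big)\le1 .$$
(ii) $\nabla\log p$ has moments of all orders, and $\E|\nabla\log p|^2\le Md$. If $u\in C^2$ has bounded first and second derivatives, then $\E Lu=0$.

\noindent(iii) If $u\in C^3$ is bounded together with its derivatives up to order three, then
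$$\E|\nabla u|^2=-\E[u\,Lu],\qquad\E(Lu)^2\le\E\Vert\nabla^2u\Vert_F^2+M\,\E|\nabla u|^2 .$$
\end{appxlem}

\begin{proof}
(i) The map $x\mapsto x+\nabla u(x)$ is injective and has positive Jacobian. Therefore
$$\int p(x+\nabla u(x))\det(I+\nabla^2u(x))\,dx\le1 .$$
Taylor's theorem gives $\log p(x+\nabla u)\ge\log p(x)+\nabla\log p\cdot\nabla u-\frac M2|\nabla u|^2$. Since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$, we also have $\log\det(I+\nabla^2u)\ge\Delta u-\Vert\nabla^2u\Vert_F^2$. Substituting both bounds proves (i).

(ii), (iii) For linear $u$, part (i) reads $\E e^{v\cdot\nabla\log p}\le e^{M|v|^2/2}$, which gives the moment bounds. If a $C^1$ vector field and its divergence are integrable, then the divergence integrates to zero. Applied to $p\nabla u$ and $pu\nabla u$, this gives $\E Lu=0$ and $\E|\nabla u|^2=-\E[u\,Lu]$. Applied to $p(Lu)\nabla u$, it gives
$$\E(Lu)^2=-\E[\nabla u\cdot\nabla Lu]=-\sum_i\E[\partial_iu\,L\partial_iu]-\E[\nabla u^\top(\nabla^2\log p)\nabla u].$$
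Applied to $p\,\partial_iu\nabla\partial_iu$, it shows that the first term on the right equals $\E\Vert\nabla^2u\Vert_F^2$.
\end{proof}

\subsection{Bounds on Higher Derivatives}

The next lemma is a weighted inequality of Landau-Kolmogorov type.

\begin{appxlem}\label{Lem:interp}
Let $d\ge5$ and $\Lambda=2d(M+7)$, and let $g$ belong to the Gaussian RKHS. Put $a_j=\E\Vert\nabla^jg\Vert_F^2$. Then
$$a_j\le\Lambda^{j-1}\big(a_1+e^{-d}\nh g^2\big)\qquad\text{for }2\le j\le2d .$$
\end{appxlem}

\begin{proof}
Assume $g\ne0$. All derivatives of $g$ are bounded by \eqref{Eq:fourier}. Since $g$ vanishes at infinity, it is not a polynomial, so every $a_j$ is positive. Let $u$ be a partial derivative of $g$ of order $j-1$. By Lemma~\ref{Lem:stein}(iii),
$$\E|\nabla u|^2\le(\E u^2)^{1/2}\big(\E\Vert\nabla^2u\Vert_F^2+M\,\E|\nabla u|^2\big)^{1/2}.$$
Summing over all $d^{j-1}$ such derivatives and using the Cauchy-Schwarz inequality gives $a_j^2\le a_{j-1}(a_{j+1}+Ma_j)$. The ratios $r_j=a_j/a_{j-1}$ therefore satisfy
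$$r_j\le r_{j+1}+M .$$
Let $\rho=5ed$, so that $\rho+2dM\le\Lambda$. By \eqref{Eq:fourier},
$$a_{2d}\le\nh g^2\,\E|\omega|^{4d}\le(5d)^{2d}\nh g^2=\rho^{2d}e^{-2d}\nh g^2 .$$

Fix $j$. If $r_i\le\rho$ for some $i\in[j,2d]$, then $r_2,\ldots,r_j\le\rho+2dM\le\Lambda$, and so $a_j\le\Lambda^{j-1}a_1$. Otherwise $r_i>\rho$ for all $i\in[j,2d]$. In that case
$$a_j\le\rho^{j-2d}a_{2d}\le\rho^je^{-2d}\nh g^2\le\Lambda^{j-1}e^{-d}\nh g^2,$$
where the last step uses $5ed\le e^d$ for $d\ge5$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Altun and Smola(2006)]{Altun06} Y.~Altun and A.~Smola. Unifying divergence minimization and statistical inference via convex duality. In \emph{COLT}, 2006.
\bibitem[Bakry et~al.(2014)]{Bakry14} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem[Bogdanov et~al.(2008)]{Bogdanov08} A.~Bogdanov, E.~Mossel, and S.~Vadhan. The complexity of distinguishing Markov random fields. In \emph{APPROX-RANDOM}, 2008.
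\bibitem[Boneh and Boyen(2004)]{BB04} D.~Boneh and X.~Boyen. Efficient selective-ID secure identity-based encryption without random oracles. In \emph{EUROCRYPT}, 2004.
\bibitem[Boneh et~al.(2004)]{BBS04} D.~Boneh, X.~Boyen, and H.~Shacham. Short group signatures. In \emph{CRYPTO}, 2004.
\bibitem[Bresler et~al.(2014)]{Bresler14} G.~Bresler, D.~Gamarnik, and D.~Shah. Hardness of parameter estimation in graphical models. In \emph{NeurIPS}, 2014.
\bibitem[Canu and Smola(2006)]{Canu06} S.~Canu and A.~Smola. Kernel methods and the exponential family. \emph{Neurocomputing}, 69, 2006.
\bibitem[Dieuleveut and Bach(2016)]{Dieuleveut16} A.~Dieuleveut and F.~Bach. Nonparametric stochastic approximation with large step-sizes. \emph{Annals of Statistics}, 44, 2016.
\bibitem[Fukumizu(2009)]{Fukumizu09} K.~Fukumizu. Exponential manifold by reproducing kernel Hilbert spaces. In \emph{Algebraic and Geometric Methods in Statistics}. Cambridge University Press, 2009.
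\bibitem[Hyv\"arinen(2005)]{Hyvarinen05} A.~Hyv\"arinen. Estimation of non-normalized statistical models by score matching. \emph{Journal of Machine Learning Research}, 6, 2005.
\bibitem[Janson(1997)]{Janson97} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem[Jin et~al.(2021)]{Jin21} Y.~Jin, Z.~Yang, and Z.~Wang. Is pessimism provably efficient for offline RL? In \emph{ICML}, 2021.
\bibitem[Kearns et~al.(1994)]{Kearns94} M.~Kearns, Y.~Mansour, D.~Ron, R.~Rubinfeld, R.~Schapire, and L.~Sellie. On the learnability of discrete distributions. In \emph{STOC}, 1994.
\bibitem[Koehler et~al.(2023)]{Koehler23} F.~Koehler, A.~Heckett, and A.~Risteski. Statistical efficiency of score matching: The view from isoperimetry. In \emph{ICLR}, 2023.
\bibitem[Montanari(2015)]{Montanari15} A.~Montanari. Computational implications of reducing data to sufficient statistics. \emph{Electronic Journal of Statistics}, 9, 2015.
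\bibitem[Negrea(2022)]{Negrea22} J.~Negrea. \emph{Approximations and Scaling Limits of Markov Chains with Applications to MCMC and Approximate Inference}. PhD thesis, University of Toronto, 2022.
\bibitem[Pabbaraju et~al.(2023)]{Pabbaraju23} C.~Pabbaraju, D.~Rohatgi, A.~Sevekari, H.~Lee, A.~Moitra, and A.~Risteski. Provable benefits of score matching. In \emph{NeurIPS}, 2023.
\bibitem[Peikert and Waters(2008)]{PW08} C.~Peikert and B.~Waters. Lossy trapdoor functions and their applications. In \emph{STOC}, 2008.
\bibitem[Risteski and Vuong(2026)]{Risteski26} A.~Risteski and T.-D.~Vuong. A computational phase transition for learning-to-sample from Ising models. arXiv:2605.24752, 2026.
\bibitem[R\"ockner and Wang(2001)]{Rockner01} M.~R\"ockner and F.-Y.~Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{Journal of Functional Analysis}, 185, 2001.
\bibitem[Smedira et~al.(2026)]{Smedira26} D.~Smedira, A.~Jayakumar, S.~Misra, M.~Vuffray, and A.~Y.~Lokhov. Finite sample bounds for learning with score matching. arXiv:2605.14168, 2026.
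\bibitem[Sriperumbudur et~al.(2017)]{Sriperumbudur17} B.~Sriperumbudur, K.~Fukumizu, A.~Gretton, A.~Hyv\"arinen, and R.~Kumar. Density estimation in infinite dimensional exponential families. \emph{Journal of Machine Learning Research}, 18(57), 2017. arXiv:1312.3516.
\bibitem[Steinwart and Christmann(2008)]{Steinwart08} I.~Steinwart and A.~Christmann. \emph{Support Vector Machines}. Springer, 2008.
\bibitem[Sutherland et~al.(2018)]{Sutherland18} D.~J.~Sutherland, H.~Strathmann, M.~Arbel, and A.~Gretton. Efficient and principled score estimation with Nystr\"om kernel exponential families. In \emph{AISTATS}, 2018.
\bibitem[\"Ust\"unel and Zakai(2000)]{Ustunel00} A.~S.~\"Ust\"unel and M.~Zakai. \emph{Transformation of Measure on Wiener Space}. Springer, 2000.
\bibitem[Wenliang and Kanagawa(2021)]{Wenliang21} L.~K.~Wenliang and H.~Kanagawa. Blindness of score-based methods to isolated components and mixing proportions. arXiv:2008.10087, 2021.
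\bibitem[Wenliang et~al.(2019)]{Wenliang19} L.~Wenliang, D.~J.~Sutherland, H.~Strathmann, and A.~Gretton. Learning deep kernels for exponential family densities. In \emph{ICML}, 2019.
\bibitem[Zhou et~al.(2020)]{Zhou20} Y.~Zhou, J.~Shi, and J.~Zhu. Nonparametric score estimators. In \emph{ICML}, 2020.
\end{thebibliography}

\end{document}
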